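\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Partitions of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In any dimension, unit vectors with Bessel bound $B$ can be partitioned into
$(1+o(1))\big(\frac{C+1}{C-1}\big)^2B$ sets, each $C$-equivalent to an orthogonal
basis, as $B\to\infty$. The coefficient is optimal for every $C>1$.
In particular, $(1+o(1))B$ Riesz sequences suffice in the Feichtinger problem.
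We also determine the best constant in Vershynin's theorem on subsequences of frames.
\end{abstract}

\section{Introduction}

Frames were introduced by R.~Duffin and A.~Schaeffer \cite{D-S} as redundant
substitutes for bases, and one may ask how much of an orthogonal basis can be found
inside a frame. Extending a result of P.~Casazza \cite{C}, R.~Vershynin \cite{V}
proved that an $n$-dimensional frame with constant $c$ has a subsequence of length
greater than $(1-\e)n$ which is $h(\e)c$-equivalent to an orthogonal basis.
Using the barrier method of \cite{B-S-S} and \cite{S-S}, P.~Youssef \cite{Y} obtained
$h(\e)=O(\e^{-2})$. His proof gives more than he states: up to rounding of the length,
the weighted system built there has the constant
$$
h_0(\e)=\frac{1+\sqrt{1-\e}}{1-\sqrt{1-\e}}\le\frac4\e .
$$

A much stronger demand is to divide the {\em whole} frame into such subsequences.
Let $\Pi(B,C)$ be the least number such that every finite system of unit vectors with
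Bessel bound $B$, in any dimension, can be partitioned into $\Pi(B,C)$ sets
$C$-equivalent to orthogonal bases. Repeated extraction loses a factor logarithmic in
the number of vectors \cite{Y}. The finiteness of $\Pi(B,C)$ comes from the solution
of the Kadison--Singer problem by A.~Marcus, D.~Spielman and N.~Srivastava \cite{M-S-S}.
It was shown in \cite{B-C-M-S} that $O(B)$ Riesz sequences suffice, and the paving
estimate of J.~Leake and M.~Ravichandran \cite{L-R} gives about $2B$.
M.~Bownik \cite{Bo} found the right order $B/(C-1)^2$ for $C$ close to $1$; see also
\cite{R-S}. A tight frame of unit vectors in dimension $n$ has $Bn$ terms. Thus these
results produce pieces whose average length is a fixed fraction of $n$, and they do not
reach the length $(1-\e)n$ of \cite{V}.

We remove this loss and find the exact asymptotics:
\begin{equation}\label{limit}
\lim_{B\to\infty}\frac{\Pi(B,C)}{B}=\Big(\frac{C+1}{C-1}\Big)^2
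\qquad\mbox{for every $C>1$.}
\end{equation}
For $C=h_0(\e)$ the right side is $1/(1-\e)$. So a highly redundant tight frame of unit
vectors is a disjoint union of subsequences of average length at least $(1-\e-o(1))n$,
each $h_0(\e)$-equivalent to an orthogonal basis. The theorem of \cite{V}, with $h=h_0$
and for all frames, follows by keeping one piece. The upper estimate in (\ref{limit})
is proved in Section \ref{finite}.

Section \ref{infinite} treats infinite sequences and gives the leading constant $1$ in
the Feichtinger problem. (Single Riesz sequences near the critical density were recently
constructed in \cite{B-V}.) In Section \ref{example} we prove the lower estimate in
(\ref{limit}), and we show that no function smaller than $h_0$ is possible in the
theorem of \cite{V}.

We close the introduction with notation and two simple facts. Scalars are real or complex,
and Hermitian matrices are compared in the positive semidefinite order. A sequence $(x_j)$
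has {\em Bessel bound} $B$ if $\sum x_jx_j^*\le BI$. It is a {\em frame} with
{\em constant} $(B/A)^{1/2}$ if also $\sum x_jx_j^*\ge AI$ with $A>0$, and it is
{\em tight} if one can take $A=B$. We call $(x_j)$ {\em $C$-orthogonal} if it is
$C$-equivalent to an orthogonal basis of its span. This means that there are $d_j>0$ with
\begin{equation}\label{orth}
\sum d_j|a_j|^2\le\Big\|\sum a_jx_j\Big\|^2\le C^2\sum d_j|a_j|^2
\end{equation}
for all finitely supported $(a_j)$. Equivalently, $D\le G\le C^2D$, where $G$ is the Gram
matrix and $D=\diag(d_j)$. The property passes to subsequences and survives rescaling of
the vectors. The {\em Riesz bounds} of $(x_j)$ are lower and upper bounds for $G$.
Testing (\ref{orth}) on single vectors gives the first fact.

\begin{lemma}\label{riesz}
If unit vectors satisfy (\ref{orth}), then $C^{-2}\le d_j\le1$. Hence they have Riesz
bounds $C^{-2}$ and $C^2$.
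\end{lemma}

\begin{lemma}\label{tight}
An $n$-dimensional frame with constant $c$ is $c$-equivalent to a tight frame.
For a tight frame $(x_j)$ in $l_2^n$ there are a finite set $J$ and numbers $c_j>0$ such
that the vectors $u_j=x_j/\|x_j\|$ satisfy $\sum_{j\in J}c_ju_ju_j^*=I$ and
$\sum_{j\in J}c_j=n$.
\end{lemma}

\pf
For the first claim apply $(\sum x_jx_j^*)^{-1/2}$. For the second, $I/n$ is a countable
convex combination of the matrices $u_ju_j^*$. In finite dimensions it is then a finite
convex combination of them.
\qed

\section{Finite dimensional frames}\label{finite}

Our main result is the following.

\begin{theorem}\label{main}
For every $C>1$ and $\e>0$ there is $B_0=B_0(C,\e)$ with the following property.
Every finite system of unit vectors with Bessel bound $B\ge B_0$ can be partitioned into
at most
$$
(1+\e)\Big(\frac{C+1}{C-1}\Big)^2B
$$
$C$-orthogonal subsystems.
\end{theorem}

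\begin{corollary}\label{one}
An $n$-dimensional frame with constant $c$ has, for each $1\le k\le n$, a subsequence of
length $k$ which is $cC_k$-orthogonal, where
$C_k=\frac{\sqrt n+\sqrt{k-1}}{\sqrt n-\sqrt{k-1}}$.
In particular, for $0<\e<1$ it has an $h_0(\e)c$-orthogonal subsequence of length greater
than $(1-\e)n$.
\end{corollary}

We rely on two results about the mixed characteristic polynomial of positive semidefinite
matrices,
$$
\mu[A_1,\ldots,A_m](x)=\prod_{i=1}^m(1-\partial_{z_i})
\det\Big(xI+\sum_iz_iA_i\Big)\Big|_{z=0}.
$$
Its roots are real \cite{M-S-S}.

\begin{theorem}\label{mss} (A.~Marcus, D.~Spielman, N.~Srivastava).
Let $0<w<1$. Suppose that $W=I-w^{-1}\sum A_i$ is positive definite and that
$\tr(W^{-1}A_i)\le1-w$ for all $i$. Then all roots of $\mu[A_1,\ldots,A_m]$ are at most $1$.
\end{theorem}

This is the barrier argument of \cite{M-S-S}. Lemmas 5.9 and 5.10 there say the following.
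If $z$ is above the roots of a real stable polynomial $p$ and
$(\partial_jp/p)(z)\le1-w$, then $z'=z+e_j/w$ is above the roots of $q=(1-\partial_j)p$, and
$(\partial_iq/q)(z')\le(\partial_ip/p)(z)$ for all $i$. One applies this $m$ times to
$\det(xI+\sum z_iA_i)$, starting at $x=1$, $z_i=-1/w$.

The second result combines Lemmas 2.5 and 2.7 with Theorem 2.14 of \cite{Bo}.

\begin{theorem}\label{bownik} (M.~Bownik).
Let $X_i=X_i^{(1)}\oplus\cdots\oplus X_i^{(k)}$, $i\le m$, be independent random positive
semidefinite matrices with finitely many values and a common block structure. Suppose that
$\tr X_i^{(l)}=\e_l>0$ always. Let $\xi$ be the largest root of
$\mu[\E X_1,\ldots,\E X_m]$. Then with positive probability
$$
\Big\|\sum_iX_i^{(l)}\Big\|\le\xi-\sum_{l'\ne l}\e_{l'}\qquad\mbox{for all $l$.}
$$
\end{theorem}

The next lemma is a variant of Bownik's block diagonal selector theorem
\cite[Theorem 2.1]{Bo}, in which the blocks are estimated on different scales.

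\begin{lemma}\label{select}
Let $0<\eta,\alpha\le1$. Let $(Y_i,Z_i^+,Z_i^-)$, $i\le m$, be independent random triples
of positive semidefinite matrices with finitely many values, all of trace at most $1$.
Suppose that $\sum\E Z_i^\pm\le\nu I$, where $\nu=\eta\alpha^2/300$. Then with positive
probability
$$
\sum Y_i\le(1+\eta)\sum\E Y_i+24\eta^{-2}I,\qquad\sum Z_i^\pm\le(1+\alpha)I .
$$
\end{lemma}

\pf
Put
$$
\omega=\frac{\alpha}{2+\alpha},\quad\lambda=\frac{\omega}{1+\eta},\quad
w=\Big(1+\frac\eta2\Big)\lambda,\quad s=\frac{12}{\eta^2},\quad M=\sum\E Y_i+sI,
$$
and consider
$$
X_i=\lambda M^{-1/2}Y_iM^{-1/2}\ \oplus\ \frac{Z_i^+}{2+\alpha}\ \oplus\
\frac{Z_i^-}{2+\alpha}.
$$
The traces of the three blocks are at most $\lambda/s$, $(1-\omega)/2$ and $(1-\omega)/2$.
The blocks of $\sum\E X_i$ are at most $\lambda I$, $\nu I$ and $\nu I$. Enlarge each block
by a suitable random multiple of a very large identity matrix. This makes the three trace
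bounds equalities and preserves the bounds on the expectations.

Since $\lambda\ge\alpha/6$, we have $\nu/w\le\eta\lambda/8$. The matrix
$W=I-w^{-1}\sum\E X_i$ is at least $\eta/3$ on the first block and at least $1-\nu/w$ on the
other two. Therefore
$$
\tr(W^{-1}\E X_i)\le\frac{3\lambda}{s\eta}+\frac{1-\omega}{1-\nu/w}
\le\frac{\eta\lambda}4+1-\omega+\frac{\eta\lambda}4=1-w .
$$
By Theorems \ref{mss} and \ref{bownik}, with positive probability the first block of
$\sum X_i$ has norm at most $\omega$, and the other two have norm at most
$(1+\omega)/2=(1+\alpha)/(2+\alpha)$. Thus $\sum Y_i\le(1+\eta)M$ and
$\sum Z_i^\pm\le(1+\alpha)I$.
\qed

Taking $Z_i^\pm=0$, we may use the estimate for $\sum Y_i$ alone. We now round a fractional
colouring so that every colour class is almost orthogonal, while a given sum of matrices
hardly exceeds its mean.

\begin{lemma}\label{colour}
For $0<\eta,\alpha\le1$ there is $\theta=\theta(\eta,\alpha)>0$ with the following property.
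For each $j$ in a finite set $V$, let $(p_{ja})_{a\le r}$ be a probability vector.
Let $Y_{ja}$ be positive semidefinite matrices of trace at most $1$, let $J_a^\pm$ be
Hermitian contractions, and let $z_{ja}^\pm$ be vectors of norm at most $1$ with
$$
\sum_jp_{ja}z_{ja}^\pm(z_{ja}^\pm)^*\le\theta I\qquad\mbox{for all $a$.}
$$
Then there is a partition $V=N_1\cup\cdots\cup N_r$, with $p_{ja}>0$ for $j\in N_a$,
such that

(i) $\displaystyle\sum_a\sum_{j\in N_a}Y_{ja}\le(1+\eta)\sum_{a,j}p_{ja}Y_{ja}+2000\eta^{-2}I$;

(ii) for each $a$ and each sign, the off-diagonal part of the matrix
$\big(\la J_a^\pm z_{ja}^\pm,z_{ia}^\pm\ra\big)_{i,j\in N_a}$ is at most $\alpha I$.
\end{lemma}

\pf
Let $\eta'=\eta/3$ and $M=74/\eta'^2$. Take an integer $L$ with
$2/L\le\eta'(\alpha/2M)^2/300$, and put $\theta=1/L$.

First we give each $j$ a list of $L$ colours. For $j\in V$ and $l\le L$, choose $a=a(j,l)$
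independently with the law $(p_{ja})_a$. To this choice attach a block diagonal matrix with
$2r+1$ blocks. It has $Y_{ja}/3$ in block $0$, has $z_{ja}^\pm(z_{ja}^\pm)^*/3$ in the two
blocks $(a,\pm)$, and is zero elsewhere. Lemma \ref{select} gives an outcome with
\begin{equation}\label{lists}
\sum_{j,l}Y_{j,a(j,l)}\le(1+\eta')L\sum_{a,j}p_{ja}Y_{ja}+72\eta'^{-2}I
\end{equation}
and
$$
\sum_{(j,l):\,a(j,l)=a}z_{ja}^\pm(z_{ja}^\pm)^*\le MI\qquad\mbox{for all $a$.}
$$

Fix this outcome. Define matrices $H^\pm$ indexed by the pairs $(j,l)$. The entry in row
$(i,l')$ and column $(j,l)$ is $\la J_a^\pm z_{ja}^\pm,z_{ia}^\pm\ra$ if the two pairs are
distinct and both have colour $a$. All other entries are zero. Then
$\|H^\pm\|\le M+1\le2M$. Hence $I+H^\pm/2M$ is the Gram matrix of some unit vectors
$u_{jl}^\pm$ with Bessel bound $2$.

Now choose $l=l(j)$ uniformly and independently for each $j$. Apply Lemma \ref{select}, with
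parameters $\eta'$ and $\alpha/2M$, to the triples
$$
\big(Y_{j,a(j,l)},\ u_{jl}^+(u_{jl}^+)^*,\ u_{jl}^-(u_{jl}^-)^*\big).
$$
Its hypothesis holds by the choice of $L$. Give $j$ the colour $a(j,l(j))$. The first
conclusion and (\ref{lists}) give (i), because $(1+\eta')^2\le1+\eta$ and
$168\eta'^{-2}\le2000\eta^{-2}$. By the second conclusion, the Gram matrices of the chosen
vectors $u_{jl}^\pm$ are at most $(1+\alpha/2M)I$. This is (ii).
\qed

The vectors will be coloured in $T$ steps, and a given vector may be unsuitable at some of
them. The following lemma decides when each vector is treated.

\begin{lemma}\label{schedule}
Let $0<\eta\le1$, let $T\in\mathbb N$, and let $B$ be large enough in terms of $\eta$ and
$T$. Let $(x_j)_{j\in V}$ be a finite system of unit vectors with Bessel bound $B$. Suppose
that sets $W_1,\ldots,W_T\subset V$ are revealed one at a time, each possibly depending on
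our earlier choices. On seeing $W_t$ we can choose $V_t\subset W_t$, disjoint from
$V_1,\ldots,V_{t-1}$, so that

(i) each system $(x_j)_{j\in V_t}$ has Bessel bound $(1+\eta)B/T$;

(ii) the vectors whose indices lie in at least $(1-\eta)T$ of the sets $W_t$, but in no
$V_t$, have Bessel bound $2\eta B$.
\end{lemma}

\pf
Let $U_t=V\setminus(V_1\cup\cdots\cup V_t)$. Let $n_t(j)$ be the number of $s\le t$ with
$j\in W_s$, and put $w_t(j)=(1+\eta-n_t(j)/T)^{-1}\le1/\eta$. We maintain the inequality
\begin{equation}\label{rest}
\sum_{j\in U_t}w_t(j)x_jx_j^*\le\Big(\frac1{1+\eta}+\frac{\eta t}{2T}\Big)BI\le BI,
\end{equation}
which holds for $t=0$.

At step $t$, put each $j\in U_{t-1}\cap W_t$ into $V_t$ independently with probability
$w_{t-1}(j)/T<1$. For such $j$ we have $(1-w_{t-1}(j)/T)w_t(j)=w_{t-1}(j)$. So the expectation
of the sum in (\ref{rest}) equals its previous value. Also
$\E\sum_{V_t}x_jx_j^*\le(B/T)I$. Apply Lemma \ref{select}, with $\eta'=\eta/4T$, to
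$$
Y_j=\eta\,\big(1_{\{j\in U_t\}}w_t(j)x_jx_j^*\ \oplus\ 1_{\{j\in V_t\}}x_jx_j^*\big),
\qquad j\in U_{t-1}.
$$
For some outcome, both sums exceed their expectations by at most
$\eta'B+24/(\eta\eta'^2)$. For large $B$ this is at most $\eta B/2T$, which proves
(\ref{rest}) and (i). Finally, $n_T(j)\ge(1-\eta)T$ implies $w_T(j)\ge1/2\eta$, so (ii)
follows from (\ref{rest}).
\qed

The last lemma is a block form of the rank one update in \cite{B-S-S}, \cite{S-S} and
\cite{Y}. Consider vectors $(x_j)_{j\in S}$ with Gram matrix $G$ and weights $d_j>0$. We say
that $S$ {\em lies between} two numbers $0<b^-<b^+$ if the matrices $\pm(b^\pm D-G)$ are
positive definite, where $D=\diag(d_j)$. In that case the nonzero eigenvalues of
$A=\sum_Sd_j^{-1}x_jx_j^*$ lie in $(b^-,b^+)$. Hence the {\em resolvents}
$$
R^\pm=\pm(b^\pm I-A)^{-1}
$$
exist, $R^+$ is positive definite, and $R^-\ge-I/b^-$.

\begin{lemma}\label{update}
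Let $S$ lie between $b^-$ and $b^+$. Let $U$ be a matrix whose columns are further vectors
$(x_j)_{j\in N}$, with a diagonal matrix $D_N$ of positive weights. Suppose that both matrices
$$
\Sigma^\pm=\pm D_N-U^*R^\pm U
$$
are positive definite. Then $S\cup N$ lies between $b^-$ and $b^+$, and its resolvents are
$R^\pm+R^\pm U(\Sigma^\pm)^{-1}U^*R^\pm$.
\end{lemma}

\pf
Let $X$ have the columns $(x_j)_{j\in S}$. For $b=b^\pm$ we have
$$
I+X(bD-X^*X)^{-1}X^*=b(bI-A)^{-1}.
$$
So the Schur complement of the block $\pm(b^\pm D-G)$ in the corresponding matrix for
$S\cup N$ equals $b^\pm\Sigma^\pm$. This proves the first claim. The new resolvents are
$\big((R^\pm)^{-1}\mp UD_N^{-1}U^*\big)^{-1}$, and the second claim is the Woodbury identity.
\qed

We turn to the proof of Theorem \ref{main}. All classes are grown at once, by small portions,
in the spirit of R\"odl's nibble \cite{R}. Each class has two moving barriers, as in
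\cite{Y}. The usual trace potentials are replaced by the averages of the resolvents over the
classes, and these averages are controlled as operators. As a result, every individual vector
has enough classes able to accept it.

\medskip
{\bf I. Constants.}\ \
Let $(x_j)_{j\in V}$ be the given system. Fix $0<\eta\le1/3$ and put
$$
\gamma_0=\frac{C-1}{C+1},\qquad\rho=(1+\eta)^6,\qquad\gamma=\frac{\gamma_0}\rho,\qquad
r=\lceil B/\gamma^2\rceil,
$$
$$
\kappa_\pm=\frac\gamma{1\pm\gamma},\qquad g=\kappa_++\kappa_-,\qquad
\beta=(1-\gamma)(1-\gamma_0),\qquad F=\frac1{g\beta}\ge1 .
$$
The following numbers also depend only on $C$ and $\eta$:
$$
K_0=\frac{2(2+1/\beta)}{\eta\gamma(1-\gamma)},\qquad K=\frac{4FK_0}{\eta^2},\qquad
K_1=\frac{64000K}{\gamma\eta^3},\qquad\alpha=\frac{\gamma\eta^2}{16\sqrt K}.
$$
There will be $T$ steps. The barriers after step $t$ are
$$
b_t^\pm=(1\pm\gamma)(1\pm\gamma_0t/T).
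$$
At each step they move outwards by $\rho\tau_\pm$, where $\tau_\pm=\gamma^2/(\kappa_\pm T)$.
Note that $b_T^-=\beta$ and $b_T^+/b_T^-\le C^2$.

Put $\Lambda=T^{2/3}$, and fix $T$ so large that
\begin{equation}\label{largeT}
\begin{gathered}
\rho\tau_\pm/\beta\le\eta/(1+\eta),\qquad\rho\tau_\pm\Lambda\le1,\qquad
\Lambda\ge\max(1/\beta,4K_1),\\
\eta\tau_\pm\Lambda^2\ge32K_1,\qquad4F\Lambda/T\le\theta(\eta,\alpha).
\end{gathered}
\end{equation}
Finally, let $B$ be so large that Lemma \ref{schedule} applies and
\begin{equation}\label{largeB}
2K_1T/r\le\min(1,\eta g/8).
\end{equation}

{\bf II. Moving the barriers.}\ \
We build disjoint weighted classes $S_1,\ldots,S_r$, initially empty. After step $t$, each
$S_a$ will lie between $b_t^-$ and $b_t^+$, and its resolvents $R_{a,t}^\pm$ will satisfy
\begin{equation}\label{norm}
R_{a,t}^\pm\le\Lambda I .
\end{equation}
This holds for $t=0$, since $R_{a,0}^\pm=\pm(1\pm\gamma)^{-1}I$.

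Suppose that $t-1$ steps have been made. Each $S_a$ also lies between $b_t^-$ and $b_t^+$.
Let $Q_a^\pm=Q_{a,t}^\pm$ be its resolvents for these new barriers. Omitting indices, with
$R=R_{a,t-1}^\pm$, we have $Q=R(I+\rho\tau R)^{-1}$. Thus
$R-Q=\rho\tau Q^2(I+\rho\tau R)$. Since $R\ge-I/\beta$, (\ref{largeT}) gives
\begin{equation}\label{shift}
Q_a^\pm+(1+\eta)^5\tau_\pm(Q_a^\pm)^2\le R_{a,t-1}^\pm .
\end{equation}
In particular $-I/\beta\le Q_a^\pm\le\Lambda I$, so $\|Q_a^\pm\|\le\Lambda$.

\medskip
{\bf III. Distributing a portion of the vectors.}\ \
For all $j\in V$ and $a\le r$ put
$$
f_{ja}=-g^{-1}\la(Q_a^++Q_a^-)x_j,x_j\ra\le F .
$$
This number measures the room for $x_j$ in the class $S_a$. Call the pair $(j,a)$
{\em admissible} if $f_{ja}\ge\eta/4$ and $\|Q_a^\pm x_j\|^2\le K$ for both signs. Let
$$
\phi_j=\frac1r\sum_{a:\,(j,a)\ {\rm admissible}}f_{ja},\qquad
W_t=\Big\{j\in V:\phi_j\ge\frac1{1+\eta}\Big\}.
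$$
Let $V_t\subset W_t$ be the set provided by Lemma \ref{schedule}.

For admissible pairs with $j\in V_t$ define
$$
p_{ja}=\frac{f_{ja}}{r\phi_j},\qquad
P_{ja}^\pm=\frac{Q_a^\pm x_jx_j^*Q_a^\pm}{\kappa_\pm f_{ja}},\qquad
z_{ja}^\pm=K^{-1/4}|Q_a^\pm|^{1/2}x_j .
$$
For other pairs let all three be zero. Then $\sum_ap_{ja}=1$ for $j\in V_t$. Moreover
$\|z_{ja}^\pm\|\le1$, and $\tr P_{ja}^\pm\le8K/(\gamma\eta)$ because $\kappa_\pm\ge\gamma/2$.
For admissible pairs $p_{ja}/f_{ja}\le(1+\eta)/r$, and $B/r\le\gamma^2$. So
Lemma \ref{schedule}(i) and (\ref{largeT}) give, for every $a$,
\begin{gather*}
\sum_jp_{ja}P_{ja}^\pm\le(1+\eta)^2\tau_\pm(Q_a^\pm)^2,\\
\sum_jp_{ja}z_{ja}^\pm(z_{ja}^\pm)^*\le\frac{4F\Lambda}TI\le\theta(\eta,\alpha)I .
\end{gather*}

Apply Lemma \ref{colour} to $V_t$ with $J_a^\pm=\operatorname{sign}Q_a^\pm$. As $Y_{ja}$ take
$\gamma\eta/32K$ times the following matrix with $2(r+1)$ diagonal blocks: it has
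$P_{ja}^\pm$ in the blocks $(0,\pm)$ and $(a,\pm)$, and is zero elsewhere. We obtain a
partition $V_t=N_1\cup\cdots\cup N_r$, using only admissible pairs, such that
\begin{align}
\sum_{j\in N_a}P_{ja}^\pm&\le(1+\eta)^3\tau_\pm(Q_a^\pm)^2+K_1I\qquad\mbox{for each $a$},
\label{each}\\
\sum_a\sum_{j\in N_a}P_{ja}^\pm&\le(1+\eta)^3\tau_\pm\sum_a(Q_a^\pm)^2+K_1I .\label{all}
\end{align}
It is essential that the error in (\ref{all}) is $K_1$ rather than $rK_1$. In addition, the
off-diagonal part of $(\la Q_a^\pm x_j,x_i\ra)_{i,j\in N_a}$ is at most
$\alpha\sqrt K\,I=(\gamma\eta^2/16)I$.

\medskip
{\bf IV. The new classes.}\ \
Add $N_a$ to $S_a$, with the positive weights
$$
d_j=\la Q_a^+x_j,x_j\ra+\kappa_+f_{ja}=-\la Q_a^-x_j,x_j\ra-\kappa_-f_{ja},\qquad j\in N_a .
$$
The two expressions agree because $g=\kappa_++\kappa_-$. The matrix $\Sigma^\pm$ of
Lemma \ref{update} then has the diagonal entries $\kappa_\pm f_{ja}\ge\gamma\eta/8$. Its
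off-diagonal part is at least $-(\gamma\eta^2/16)I$. Hence
$$
\Sigma^\pm\ge(1+\eta)^{-1}\diag(\kappa_\pm f_{ja})_{j\in N_a}.
$$
By Lemma \ref{update}, the enlarged class lies between $b_t^-$ and $b_t^+$, and
$$
R_{a,t}^\pm\le Q_a^\pm+(1+\eta)\sum_{j\in N_a}P_{ja}^\pm .
$$
Let a bar denote the average over $a=1,\ldots,r$. We combine the last inequality with
(\ref{shift}), (\ref{each}) and (\ref{all}). Since $(1+\eta)^5-(1+\eta)^4\ge\eta$, we get
\begin{align}
R_{a,t}^\pm&\le R_{a,t-1}^\pm-\eta\tau_\pm(Q_{a,t}^\pm)^2+2K_1I,\label{single}\\
\overline{R_t^\pm}&\le\overline{R_{t-1}^\pm}-\eta\tau_\pm\overline{(Q_t^\pm)^2}
+(2K_1/r)I .\label{average}
\end{align}

It remains to verify (\ref{norm}). The right side of (\ref{single}) is a function of
$R_{a,t-1}^\pm$. An eigenvalue $\lambda\le\Lambda$ of that matrix gives the eigenvalue
$$
\lambda-\eta\tau_\pm q^2+2K_1,\qquad\mbox{where}\quad q=\frac\lambda{1+\rho\tau_\pm\lambda}.
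$$
If $\lambda\le\Lambda/2$, this is at most $\Lambda$ because $\Lambda\ge4K_1$. If
$\lambda>\Lambda/2$, then (\ref{largeT}) gives $q\ge\Lambda/4$ and
$\eta\tau_\pm q^2\ge2K_1$, so it is again at most $\Lambda$. This completes step $t$.

After $T$ steps every class is $C$-orthogonal, since $b_T^+/b_T^-\le C^2$.

\medskip
{\bf V. Every index lies in most of the sets $W_t$.}\ \
By (\ref{shift}), (\ref{average}) and (\ref{largeB}), for every $t$ we have
$$
\overline{Q_t^\pm}\le\overline{R_{t-1}^\pm}\le R_0^\pm+(\eta g/8)I,
\qquad\mbox{where}\quad R_0^\pm=\pm(1\pm\gamma)^{-1}I .
$$
Since $R_0^++R_0^-=-gI$, at every step and for every $j$
\begin{equation}\label{room}
\frac1r\sum_af_{ja}\ge1-\frac\eta4 .
\end{equation}

Next, sum (\ref{average}) over $t$ and use $R_0^\pm\le I$ and
$\overline{R_T^\pm}\ge-I/\beta$. This gives
$$
\eta\tau_\pm\sum_t\overline{(Q_t^\pm)^2}\le(2+1/\beta)I .
$$
As $\tau_\pm\ge\gamma(1-\gamma)/T$, the numbers
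$$
\psi_t(j)=\frac1r\sum_a\big(\|Q_{a,t}^+x_j\|^2+\|Q_{a,t}^-x_j\|^2\big)
$$
satisfy $\sum_t\psi_t(j)\le K_0T$ for every $j$.

If the pair $(j,a)$ is not admissible, then
$$
f_{ja}\le\frac\eta4+\frac FK\big(\|Q_a^+x_j\|^2+\|Q_a^-x_j\|^2\big).
$$
Together with (\ref{room}), this gives $\phi_j\ge1-\eta/2-F\psi_t(j)/K$ at step $t$. If
$j\notin W_t$, then $\phi_j<1/(1+\eta)\le1-3\eta/4$, and so
$\psi_t(j)>\eta K/4F=K_0/\eta$. This can happen for at most $\eta T$ values of $t$.

\medskip
{\bf VI. The remaining vectors.}\ \
By Part V and Lemma \ref{schedule}(ii), the vectors outside $S_1\cup\cdots\cup S_r$ have
Bessel bound $2\eta B$. Put $\alpha_0=(C^2-1)/(C^2+1)$ and $\theta_0=\theta(1,\alpha_0)$.
Apply Lemma \ref{colour} to these vectors with $r'=\lceil2\eta B/\theta_0\rceil$ equally likely
colours, $Y_{ja}=0$, $z_{ja}^\pm=x_j$ and $J_a^\pm=\pm I$. The Gram matrix of each colour class
lies between $(1-\alpha_0)I$ and $(1+\alpha_0)I$, so the class is $C$-orthogonal.

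The total number of classes is
$$
r+r'\le\Big(\frac{(1+\eta)^{12}}{\gamma_0^2}+\frac{2\eta}{\theta_0}\Big)B+2 .
$$
Here $\theta_0$ depends only on $C$. Taking $\eta$ small and then $B$ large proves
Theorem \ref{main}.
\qed

\noindent{\bf Proof of Corollary \ref{one}.}\ \
We split the frame as in \cite{V}. By Lemma \ref{tight} we may assume that it is tight. Take
$\lfloor Bc_j\rfloor$ copies of $u_j$ for each $j\in J$. This system has Bessel bound $B$ and
at least $Bn-|J|$ terms.

Let $C>C_k$. Then $\big(\frac{C-1}{C+1}\big)^2n>k-1$. So for small $\e$ and large $B$, one of
the pieces given by Theorem \ref{main} has at least $k$ terms. These terms are linearly
independent, so they come from distinct indices $j$.

Now let $C\downarrow C_k$. There are finitely many subsets of $J$, and the weights stay in a
compact set by Lemma \ref{riesz}. Hence some $k$ vectors are $C_k$-orthogonal. For the last
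claim take $k=\lfloor(1-\e)n\rfloor+1$.
\qed

\noindent{\bf Remark 1.}\ \
The proof also gives a lower Riesz bound without weights. {\em For $0<\delta<1$, a finite
system of unit vectors with Bessel bound $B$ can be partitioned into $(1+o(1))B/\delta$ systems
with lower Riesz bound $(1-\sqrt\delta)^2$, as $B\to\infty$.}

To see this, take $\gamma_0=\sqrt\delta$, discard the upper barrier, and keep all $d_j=1$.
Lemma \ref{update} holds for the lower barrier alone, with the same proof. Put $g=\kappa_-$ and
$$
f_{ja}=-g^{-1}\big(\la Q_a^-x_j,x_j\ra+1\big).
$$
Again $f_{ja}\le F$, and the diagonal of $\Sigma^-$ is $(\kappa_-f_{ja})$. Inequality
(\ref{room}) holds because $R_0^-+I=-gI$. The rest of Parts II--V is unchanged, and the final
Gram matrices are at least $\beta I\ge(1-\gamma_0)^2I$. In Part VI take $\alpha_0=\gamma_0$.

\medskip
\noindent{\bf Remark 2.}\ \
For a single subsequence, the order $1/\e$ is also attained by normalized vectors.
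{\em A tight frame in $l_2^n$ has more than $(1-\e)n$ terms whose normalizations form a matrix
with singular values in $[\e/7,10]$.}

This follows from Corollary \ref{one} and a theorem of R.~Kyng, K.~Luh and Z.~Song
\cite{K-L-S}. For independent finitely valued real random variables $\xi_j$ and unit vectors
$u_j$, that theorem gives an outcome with
$$
\Big\|\sum(\xi_j-\E\xi_j)u_ju_j^*\Big\|\le4\Big\|\sum{\rm Var}(\xi_j)u_ju_j^*\Big\|^{1/2}.
$$
With $c_j$ and $u_j$ from Lemma \ref{tight}, let $\xi_j$ be a random rounding of $64c_j$ to a
neighbouring integer, with mean $64c_j$. Its variance is at most $64c_j$. So for some outcome,
the vectors $u_j$ repeated $\xi_j$ times form a frame with bounds $32$ and $96$. By
Corollary \ref{one} this frame has a $(4\sqrt3/\e)$-orthogonal subsequence of the required
length. Its singular values are at least $\e/7$ by Lemma \ref{riesz}, and at most $\sqrt{96}$.

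\medskip
\noindent{\bf Remark 3.}\ \
Two natural statements are not proved here. First, Theorem \ref{main} is asymptotic in $B$. We
do not know whether, for each fixed $B$, every integer $r>B$ allows a partition into $r$ Riesz
sequences with bounds independent of the dimension. Second, we do not know whether the sharp
constant $h_0$ can be attained with normalized vectors, that is, with all weights in
(\ref{orth}) equal.

\section{Partitions of infinite sequences}\label{infinite}

Since $B_0$ does not depend on the dimension, Theorem \ref{main} extends to infinite sequences.

\begin{theorem}\label{inf}
Let $C>1$, $\e>0$ and $B\ge B_0(C,\e)$. A sequence in a Hilbert space with Bessel bound $B$ and
$\|x_j\|\ge1$ can be partitioned into at most $(1+\e)\big(\frac{C+1}{C-1}\big)^2B$
$C$-orthogonal subsequences.
\end{theorem}

\pf
Normalizing the vectors does not increase the Bessel bound, so assume that $\|x_j\|=1$. Let $r$
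be the integer part of the stated bound. A point of the compact space
$(\{1,\ldots,r\}\times[C^{-2},1])^{\mathbb N}$ assigns a colour and a weight to each index.
Consider the points for which (\ref{orth}) holds on each colour class within
$\{1,\ldots,m\}$. They form a closed set, which is nonempty by Theorem \ref{main} and
Lemma \ref{riesz}. These sets decrease with $m$. Any point of their intersection gives the
partition.
\qed

\begin{corollary}
Let $0<\e\le1$, and let $B$ be large enough in terms of $\e$. A sequence with Bessel bound $B$
and $\|x_j\|\ge1$ is a union of at most $(1+\e)B$ Riesz sequences with lower Riesz bound
$\e^2/64$.
\end{corollary}

\pf
For $C=8/\e$ we have $\big(\frac{C+1}{C-1}\big)^2<1+\e$. Apply Theorem \ref{inf} with a small
enough second parameter, and then Lemma \ref{riesz}.
\qed

An orthonormal basis repeated $\lfloor B\rfloor$ times requires $\lfloor B\rfloor$ Riesz
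sequences. So the leading constant $1$ is optimal.

\section{A frame without better subsequences}\label{example}

The next theorem completes the proof of (\ref{limit}) and shows that $h_0$ is the least
possible function in the theorem of \cite{V}.

\begin{theorem}\label{sharp}
(i) For $C>1$ and $B>4$ we have
$$
\Pi(B,C)\ge\Big(\frac{C+1}{C-1}\Big)^2(\sqrt B-1)^2 .
$$

(ii) Let $0<\e<1$ and $1\le C<h_0(\e)$. For all large $n$ there is a tight frame in $l_2^n$
with no $C$-orthogonal subsequence of length at least $(1-\e)n$.
\end{theorem}

The examples are Gaussian. We have to exclude all subsequences and all weights at once.

\begin{lemma}\label{gauss}
Let $0<\delta<1$ and $1\le C<(1+\sqrt\delta)/(1-\sqrt\delta)$. Put $k=\lceil\delta n\rceil$. Let
$g_1,\ldots,g_m$, with $m\le n^2$, be independent $N(0,I/n)$ vectors in $\mathbb R^n$. With
probability tending to $1$ as $n\to\infty$, no $k$ of them are $C$-orthogonal.
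\end{lemma}

\pf
Let $X$ be the matrix formed by $k$ given vectors, and let $G=X^*X$. The empirical distribution
of the eigenvalues of $G$ converges in probability to the Marchenko--Pastur law $\nu$, whose
support is $[(1-\sqrt\delta)^2,(1+\sqrt\delta)^2]$, see \cite{M-P}. Choose $l$ and $u$ in the
interior of this interval with $u>C^2l$. Choose smooth functions $f_-,f_+\ge0$, compactly
supported in $(0,l)$ and $(u,\infty)$ respectively, with $\int f_\pm\,d\nu=1$. Put
$$
\Psi(X)=\frac1k\sum_{j=1}^k\big(|f_+(G)_{jj}-1|+|f_-(G)_{jj}-1|\big).
$$

Suppose that $D\le G\le C^2D$ for a positive diagonal $D$, and that all $G_{jj}\le2$. Then
$D\le2I$. With $\bar d=k^{-1}\tr D$ we have
\begin{gather*}
u(1-\Psi)\le k^{-1}\tr Gf_+(G)\le C^2k^{-1}\tr Df_+(G)\le C^2(\bar d+2\Psi),\\
\bar d-2\Psi\le k^{-1}\tr Df_-(G)\le k^{-1}\tr Gf_-(G)\le l(1+\Psi).
\end{gather*}
Therefore
$$
\Psi(X)\ge c_0:=\frac{u-C^2l}{u+4C^2+C^2l}>0 .
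$$

We show that this is very unlikely. By orthogonal invariance, $f_\pm(G)_{jj}$ is distributed as
$\sum_if_\pm(\lambda_i)\zeta_i^2$. Here the $\lambda_i$ are the eigenvalues of $G$, and $\zeta$
is an independent uniform point of the unit sphere. Given the eigenvalues, this sum has variance
$O(1/k)$ and mean $k^{-1}\sum_if_\pm(\lambda_i)$. That mean is bounded and tends to $1$ in
probability. Hence $\E\Psi\to0$.

Next, $f_\pm(G)$ is a corner of the matrix obtained by applying the Lipschitz function
$s\mapsto f_\pm(s^2)$ to $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$.
A Lipschitz function acts on symmetric matrices as a Lipschitz map in the Hilbert--Schmidt norm.
By the Cauchy--Schwarz inequality, $\Psi$ is therefore $O(k^{-1/2})$-Lipschitz in that norm. The
entries of $X$ have variance $1/n$, so Gaussian concentration \cite{Le} gives
$$
\mathbb P(\Psi\ge c_0)\le e^{-c_1nk}
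$$
for large $n$, with $c_1>0$ independent of $n$.

There are at most $m^k\le e^{2k\log n}$ choices of $k$ vectors. Also
$\max_j\big|\|g_j\|-1\big|\to0$ in probability. The union bound finishes the proof.
\qed

\noindent{\bf Proof of Theorem \ref{sharp}.}\ \
We use the standard fact that, for $m\ge n$, the singular values of the matrix
$(g_1,\ldots,g_m)$ lie within $1+o(1)$ of $\sqrt{m/n}$, with probability tending to $1$
\cite{Da-Sz}.

(i) Take $1<s<(\sqrt B-1)^2$ and $\big(\frac{C-1}{C+1}\big)^2<\delta<1$, and let
$m=\lfloor sn\rfloor$. For large $n$, with high probability, the unit vectors $g_j/\|g_j\|$ have
Bessel bound $B$. By Lemma \ref{gauss}, all their $C$-orthogonal subsystems have fewer than
$\delta n$ terms. Letting $n\to\infty$ gives $\Pi(B,C)\ge s/\delta$. Now let $s$ increase to
$(\sqrt B-1)^2$ and $\delta$ decrease to $\big(\frac{C-1}{C+1}\big)^2$.

(ii) Take $m=n^2$ and $\delta=1-\e$. Apply Lemma \ref{gauss} with some $C'$ such that
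$C<C'<h_0(\e)$. With high probability the vectors $g_j$ form a frame with constant $1+o(1)$. For
large $n$, the equivalent tight frame of Lemma \ref{tight} has the required property.
\qed

The same example shows that Remark 1 is sharp. Indeed, $\Psi<c_0<1$ forces $G$ to have an
eigenvalue below $l$, and $l$ can be taken arbitrarily close to $(1-\sqrt\delta)^2$.

\end{document}
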